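\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{asu}{Assumption}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\pa}{\partial}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title{A short proof of existence and singularity formation for supersonic
expanding waves of the radially symmetric non-isentropic Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chen, El-Katri and Hu recently showed that a supersonic expanding wave of the
radially symmetric non-isentropic Euler equations stays smooth in its domain of
determinacy if it is initially rarefactive, and breaks down if it is strongly
compressive somewhere. We give a short, self-contained proof of both theorems.
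The two gradient variables of the problem are time derivatives of the state, and
a few lines show that they obey a pair of balance laws with an affine right-hand
side. One comparison principle, with zero as the lower barrier and a multiple of
the density as the upper barrier, then yields the gradient estimates. The proof
also covers $\gamma=3$ and allows a larger entropy gradient.
\end{abstract}

\begin{quote}
{\bf Keywords:} Non-isentropic Euler equations, radial symmetry, supersonic
expanding wave, comparison principle, gradient blowup.

{\bf MSC 2020:} 76N15, 35L65, 35L67.
\end{quote}

\section{Introduction}\label{S1}

A radially symmetric flow of a polytropic gas is described by
\begin{equation}\label{euler}
\begin{split}
(r^m\rho)_t+(r^m\rho u)_r&=0,\\
(r^m\rho u)_t+(r^m\rho u^2)_r+r^mp_r&=0,\\
S_t+uS_r&=0,
\end{split}
\qquad\qquad p=Ke^{S/c_v}\rho^\gamma .
\end{equation}
Here $\rho$, $u$ and $S$ are the density, velocity and entropy at radius $r>0$
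and time $t\ge0$. The constants $K$ and $c_v$ are positive, $\gamma>1$, and
$m\ge1$ is an integer. We write $h=\sqrt{p_\rho}$ for the sound speed. The flow is
a supersonic expanding wave if $u>h>0$.

In one space dimension, the relation between compression and gradient blowup goes
back to Lax \cite{Lax} for $2\times2$ systems and to John \cite{John} for general
systems. For large solutions of gas dynamics one also needs to keep the density
away from zero. This was done by Chen, Pan and Zhu \cite{CPZ}, and at the optimal
rate by Chen \cite{Chen}.

For isentropic radial flow, Cai, Chen and Wang \cite{CCW} proved the breakdown of
strongly compressive expanding waves, using the Riccati equations of \cite{CYZ}.
Chen, El-Katri, Hu and Shen \cite{CEHS} then found gradient variables that vanish
on stationary flows, and proved that rarefactive data give global smooth
solutions. See \cite{ACEL,E} for later work on the isentropic flows.

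Variable entropy was treated by Chen, El-Katri and Hu \cite{CEH}. With
$c_\pm=u\pm h$ and $\pa_\pm=\pa_t+c_\pm\pa_r$, their variables are
$\alpha=\alpha_+$ and $\beta=\alpha_-$, where
\begin{equation}\label{def}
\alpha_\pm=-\frac{\pa_\mp(r^m\rho u)}{r^m\rho\,c_\pm}.
\end{equation}

\begin{defn}[\cite{CEHS,CEH}]
A solution is rarefactive at a point if $\alpha\ge0$ and $\beta\ge0$ there. It is
compressive in the $\pm$ family if $\alpha_\pm<0$.
\end{defn}

Under suitable conditions on the initial state, the two theorems of \cite{CEH} say
the following.
\begin{itemize}
\item Rarefactive data on an interval generate a smooth solution in the whole
characteristic triangle or quadrangle above it (Theorem \ref{thm1}).
\item Strong compression at one point produces a singularity before a prescribed
time (Theorem \ref{thm2}).
\end{itemize}
The proof in \cite{CEH}, the only one we know of, derives two Riccati equations
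through twenty-eight auxiliary expressions. It continues with three
invariant-domain arguments for the gradients and two weighted versions of the
equations. We replace these steps by three observations.

First, $c_\pm\alpha_\pm=-(u_t\pm h\rho_t/\rho)$. If one computes
$\pa_t\alpha_\pm+\pa_r(c_\pm\alpha_\pm)$ rather than $\pa_\pm\alpha_\pm$, the second
derivatives cancel at once and no quadratic term appears. The coefficients come
out in a form in which their signs take one line to check. Second, a single
comparison principle gives both $\alpha_\pm\ge0$ for rarefactive data and
$\alpha_\pm\le Me^{Lt}\rho$ for general data. Third, this upper bound reduces
blowup to the inequality $y'\ge y^2/2$, so the equations need not be decoupled.

Several ingredients are not new. The variables \eqref{def}, the use of the mass
coordinate for the entropy, and the idea that the signs of the coefficients
preserve rarefaction come from \cite{CEHS,CEH}. Lemma \ref{lem:C0} is the invariant
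region of \cite{CCW,CEH}. Writing the equations for wave amplitudes in divergence
form is a classical device \cite{John,Hor}. Upper bounds for gradients per unit
mass, and their use in bounding the density from below, are due to Chen
\cite{Chen} and also appear in \cite{CCW,CEH}. What we add is the short derivation
in Lemma \ref{lem:law} and the resulting reduction of the argument. The only result
we use without proof is the classical local existence theorem.

Section \ref{S2} fixes the notation and states the theorems. The balance laws are
derived in Section \ref{S3} and the a priori estimates in Section \ref{S4}.
Section \ref{S5} completes the proofs.

\section{The equations, hypotheses and theorems}\label{S2}

\subsection{The basic identities}

As in \cite{CEH}, the data are given on an interval $[b_1,b_2]$ with $0<b_1<b_2$,
and satisfy $\rho_0,u_0\in C^1$, $S_0\in C^2$ and $\rho_0>0$. A smooth solution is a
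$C^1$ solution with $\rho>0$. Let $r_+(t)$ be the $+$ characteristic from $(b_1,0)$
and $r_-(t)$ the $-$ characteristic from $(b_2,0)$, and put
\[
\Omega_\tau=\{(r,t):\ 0\le t\le\tau,\ r_+(t)\le r\le r_-(t)\}.
\]
This compact set is a triangle if the two curves meet by time $\tau$, and a
quadrangle otherwise. Since $c_-<u<c_+$, the two characteristics and the particle
path through any of its points can be followed backward, within $\Omega_\tau$, to
$t=0$.

Set
\[
\theta=\frac{\gamma-1}{2},\qquad \ell=\ln\rho,\qquad
s=\frac{S_r}{\gamma c_v},\qquad k=\frac mr-s .
\]
Then \eqref{euler} becomes
\begin{equation}\label{sys}
\ell_t+u\ell_r+u_r+\frac{mu}{r}=0,\qquad u_t+uu_r+h^2(\ell_r+s)=0,\qquad
S_t+uS_r=0,
\end{equation}
and $h^2=K\gamma e^{S/c_v}\rho^{\gamma-1}$ gives
\begin{equation}\label{dh}
h_r=\theta h\ell_r+\frac\gamma2hs,\qquad h_t=\theta h\ell_t-\frac\gamma2uhs .
\end{equation}
Hence $\pa_\pm u\pm h\pa_\pm\ell=-h^2s\mp muh/r$ and
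$\pa_\pm h=\theta h\pa_\pm\ell\pm\frac\gamma2h^2s$. The Riemann variables
$w=u+h/\theta$ and $z=u-h/\theta$ therefore satisfy
\begin{equation}\label{wz}
\pa_+w=h\Big(\frac{hs}{2\theta}-\frac{mu}{r}\Big),\qquad
\pa_-z=h\Big(\frac{hs}{2\theta}+\frac{mu}{r}\Big).
\end{equation}

By conservation of mass there is a function $\xi$ with $\xi_r=r^m\rho$,
$\xi_t=-r^m\rho u$ and $\xi(b_1,0)=0$. Both $\xi$ and $S$ are constant on particle
paths. Thus $S=\widetilde S(\xi)$, where the $C^2$ function $\widetilde S$ is fixed
by the data. At $\xi=\xi(r,0)$,
\begin{equation}\label{Sdata}
\widetilde S'=\frac{S_0'}{r^m\rho_0},\qquad
\widetilde S''=\frac1{(r^m\rho_0)^2}
\Big[S_0''-\Big(\frac mr+\frac{\rho_0'}{\rho_0}\Big)S_0'\Big].
\end{equation}
In particular $s$ is $C^1$, and
\begin{equation}\label{st}
s=\frac{r^m\rho\,\widetilde S'(\xi)}{\gamma c_v},\qquad s_t=s\ell_t+u\kappa,
\qquad\text{where}\quad
\kappa=-\frac{(r^m\rho)^2\,\widetilde S''(\xi)}{\gamma c_v}.
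\end{equation}

Suppose now that $c_+c_-\ne0$. Since $(r^m\rho u)_r=-r^m\rho\,\ell_t$, we have
$\pa_\mp(r^m\rho u)=r^m\rho\,(u_t\pm h\ell_t)$. Together with \eqref{sys}, this gives
two expressions for the variables \eqref{def}:
\begin{equation}\label{two}
c_\pm\alpha_\pm=-(u_t\pm h\ell_t),\qquad
\alpha_\pm=u_r\pm\Big(h\ell_r+hs+\frac{kuh}{c_\pm}\Big).
\end{equation}
The second one defines the initial values $\alpha_0$ and $\beta_0$ in terms of the
data. It also shows that
\begin{equation}\label{inv}
u_r=\frac{\alpha+\beta}{2}+\frac{kuh^2}{c_+c_-},\qquad
h\ell_r=\frac{\alpha-\beta}{2}-hs-\frac{ku^2h}{c_+c_-}.
\end{equation}

\subsection{The hypotheses and theorems}

Fix $T_0>0$ and write $\Omega_d=\Omega_{T_0}$. With extrema taken over $[b_1,b_2]$,
let
\[
\tilde w=\max w_0,\qquad \tilde z=\min z_0,\qquad r_d=b_2+\tilde wT_0,\qquad
h_d=\frac{\theta\tilde w}{2}.
\]

\begin{asu}\label{A1}
$1<\gamma\le3$ and $\tilde z>0$.
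\end{asu}

\begin{asu}\label{A2}
There is a constant $\mathcal S_0$ such that, on $[b_1,b_2]$,
\[
|S_0|\le\mathcal S_0,\qquad
0\le\frac{S_0'}{r^m\rho_0}\le\frac{m\gamma c_v}{2r_d^{m+1}\rho_d},
\qquad\text{where}\quad
\rho_d=\Big(\frac{h_d^2e^{\mathcal S_0/c_v}}{K\gamma}\Big)^{\frac1{\gamma-1}}.
\]
\end{asu}

\begin{asu}\label{A3}
$S_0''-(m/r+\rho_0'/\rho_0)S_0'\le0$ on $[b_1,b_2]$.
\end{asu}

\begin{asu}\label{A4}
$\alpha_0\ge0$ and $\beta_0\ge0$ on $[b_1,b_2]$.
\end{asu}

We also put
\[
\mathcal S_2=\max|\widetilde S''|,\qquad
\mathcal C_1=\max\{|\alpha_0|,|\beta_0|\},\qquad
M=\max\Big\{1,\frac{\alpha_0}{\rho_0},\frac{\beta_0}{\rho_0}\Big\}.
\]
The \emph{structural constants} are
$m,\gamma,K,c_v,b_1,r_d,T_0,\tilde z,\tilde w,\mathcal S_0$ and $\mathcal S_2$.
Constants $C$, and the bounds implicit in $O(1)$, depend only on these.

\begin{rem}\label{r1}
The hypotheses of \cite{CEH} are slightly stronger: there $\gamma<3$, and the
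denominator in Assumption \ref{A2} contains $3$ instead of $2$. That assumption is
printed in \cite{CEH} with $S_0'/(r\rho_0)$, but it is restated in Remark 1 there,
and used throughout, as a bound on $\widetilde S'=S_0'/(r^m\rho_0)$. Section
\ref{S53} shows that the power $r^m$ is needed.
\end{rem}

\begin{thm}\label{thm1}
Under Assumptions \ref{A1}--\ref{A4}, system \eqref{euler} has a smooth solution on
all of $\Omega_d$. For some constant $\widetilde{\mathcal C}_1>\mathcal C_1$ it
satisfies
\[
0<z<w\le\tilde w,\qquad |S|\le\mathcal S_0,\qquad
0\le\alpha,\beta<\widetilde{\mathcal C}_1 ,
\]
and $w<\tilde w$ for $t>0$.
\end{thm}

We say that a \emph{singularity forms at time $T^*$} if the smooth solution exists
on $\Omega_\tau$ for every $\tau<T^*$ and $\min(\alpha,\beta)$ is unbounded below on
the union of these sets.

\begin{thm}\label{thm2}
Under Assumptions \ref{A1} and \ref{A2}, there is a number $\mathcal N_0$, depending
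only on $M$ and the structural constants, with the following property. Let
$T\in(0,T_0]$ and $\mathcal N(T)=\max\{\mathcal N_0,3/T\}$. Suppose that, for one of
the two signs and some $r^*\in(b_1,b_2)$,
\[
N:=-\alpha_\pm(r^*,0)\ge\mathcal N(T).
\]
Then a singularity forms at a time $T^*\le2/N<T$, unless the $\pm$ characteristic
from $(r^*,0)$ leaves the domain of determinacy before time $2/N$. It cannot do so
if $\min\{r^*-b_1,b_2-r^*\}\ge2\tilde w/N$.
\end{thm}

\begin{rem}\label{r2}
The argument in \cite{CEH} tacitly assumes that this characteristic stays in the
domain. Section \ref{S53} shows that the proviso cannot be dropped. Also, the
threshold in \cite{CEH} depends on $\mathcal C_1$, and hence on the compression that
is required to exceed it. Ours involves $\alpha_0$ and $\beta_0$ only through the
upper bound $M$.
\end{rem}

\section{The balance laws of $(\alpha,\beta)$}\label{S3}

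Write $\cL_\pm X=X_t+(c_\pm X)_r$. The derivatives are taken in the sense of
distributions, since $\alpha$ and $\beta$ are merely continuous.

\begin{lem}\label{lem:law}
For a smooth solution with $c_+c_-\neq0$,
\begin{equation}\label{law}
\cL_\pm\alpha_\pm=A_\pm\alpha_\pm+B_\pm\alpha_\mp+E_\pm,
\end{equation}
where
\begin{align*}
2A_\pm&=-k\,\frac{\theta u^2+h^2}{c_\pm}-s\Big(\theta u\pm\frac h2\Big),\\
2B_\pm&=\frac{c_\mp}{c_\pm}\Big(k\,\frac{\theta u^2-h^2}{c_\pm}\pm hs\Big)
+s\Big(\theta u\pm\frac h2\Big),\\
E_\pm&=\frac{uh^2}{c_\pm}\Big(\frac{\gamma ksu^2}{c_+c_-}+\kappa\Big).
\end{align*}
\end{lem}

\begin{proof}
Replacing $h$ by $-h$ exchanges the subscripts $\pm$ and preserves \eqref{sys},
\eqref{dh} and \eqref{st}--\eqref{inv}. So it suffices to treat the upper sign. Let
$F=hs+kuh/c_+$, which is a $C^1$ function. By \eqref{two},
\[
\cL_+\alpha=(u_r+h\ell_r+F)_t-(u_t+h\ell_t)_r=F_t+h_t\ell_r-h_r\ell_t .
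\]
For $u,\ell\in C^1$ the last equality follows by mollifying $u$ and $\ell$. From
\eqref{dh}, \eqref{sys} and $k_t=-s_t$ we get
\begin{align*}
h_t\ell_r-h_r\ell_t&=-\frac{\gamma hs}{2}(\ell_t+u\ell_r)
=\frac{\gamma hs}{2}\big(u_r+(k+s)u\big),\\
F_t&=\frac{kh^2}{c_+^2}\,u_t+\Big(s+\frac{ku^2}{c_+^2}\Big)h_t+\frac{h^2}{c_+}\,s_t .
\end{align*}
Add these, and insert $h_t$ from \eqref{dh} and $s_t$ from \eqref{st}:
\[
\cL_+\alpha=\frac{kh^2}{c_+^2}\,u_t
+\Big(\frac{\theta ku^2}{c_+^2}+\theta s+\frac{hs}{c_+}\Big)h\ell_t
+\frac{\gamma hs}{2}\Big(u_r+ku-\frac{ku^3}{c_+^2}\Big)+\frac{uh^2}{c_+}\,\kappa .
\]
Finally, \eqref{two} and \eqref{inv} give
\[
u_t=-\frac{c_+\alpha+c_-\beta}{2},\qquad h\ell_t=\frac{c_-\beta-c_+\alpha}{2},\qquad
u_r+ku-\frac{ku^3}{c_+^2}=\frac{\alpha+\beta}{2}+\frac{2ku^3h}{c_+^2c_-}.
\]
Substituting these and using $\gamma/2=\theta+1/2$, we obtain \eqref{law}.
\end{proof}

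The following standard fact lets us read \eqref{law} along characteristics.

\begin{lem}\label{lem:char}
If $X$ and $G$ are continuous on $\Omega_\tau$ and $\cL_\pm X=G$ in its interior,
then $X$ is $C^1$ along every $\pm$ characteristic, and
$\pa_\pm X=G-(c_\pm)_rX$.
\end{lem}

\begin{proof}
The flow $r=\varphi(y,t)$ of the $C^1$ speed $c_\pm$ is a $C^1$ change of variables.
Its Jacobian $J=\varphi_y>0$ satisfies $J_t=(c_\pm)_rJ$. In the variables $(y,t)$ the
weak form of the equation reads $(JX)_t=JG$. This holds classically, because $JX$
and $JG$ are continuous. Its integrated form extends to the boundary by continuity.
\end{proof}

\section{A priori estimates of the solution}\label{S4}

In this section Assumptions \ref{A1} and \ref{A2} hold, and a smooth solution is
given on $\Omega_\tau$ for some $\tau\le T_0$.

\begin{lem}\label{lem:C0}
On $\Omega_\tau$ we have $|S|\le\mathcal S_0$, $b_1\le r\le r_d$, $\rho\le\rho_d$ and
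\[
\tilde z\le z\le c_-<c_+\le w\le\tilde w,\qquad 0\le s\le k .
\]
Moreover, $w<\tilde w$ for $t>0$.
\end{lem}

\begin{proof}
The bounds $|S|\le\mathcal S_0$ and $s\ge0$ follow from $S=\widetilde S(\xi)$,
\eqref{Sdata} and \eqref{st}. The inequalities $z\le c_-<c_+\le w$ hold because
$\theta\le1$. For the rest, suppose that
\begin{equation}\label{boot}
z>0\quad\text{and}\quad rs<m
\end{equation}
up to some time. Then $h<\theta u$, so \eqref{wz} gives $\pa_-z>0$ and $\pa_+w<0$.
Up to that time we therefore have $z\ge\tilde z$ and $w\le\tilde w$, strictly for
$t>0$. It follows that $0<u<\tilde w$, so $b_1\le r\le r_d$. It also follows that
$h<h_d$, so $\rho\le\rho_d$. By \eqref{st} and Assumption \ref{A2},
\[
rs\le\frac{r_d^{m+1}\rho_d}{\gamma c_v}\max\widetilde S'\le\frac m2,
\]
that is, $s\le k$. The bounds $z\ge\tilde z$ and $rs\le m/2$ hold at $t=0$ and
strictly improve \eqref{boot}. By continuity they hold on all of $\Omega_\tau$.
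\end{proof}

\begin{lem}\label{lem:sign}
We have $A_\pm,B_\pm=O(1)$, $|E_\pm|\le C\rho$ and $B_\pm\ge0$. If Assumption
\ref{A3} holds, then also $E_\pm\ge0$.
\end{lem}

\begin{proof}
The bounds follow from Lemma \ref{lem:C0}, since \eqref{st} gives $s\le C\rho$ and
$|\kappa|\le C\rho^2$. From $\theta u>h$ we get $\theta u^2-h^2\ge hc_-$. Hence every
term of $B_+$ is nonnegative, and
\[
2B_-\ge\frac{c_+}{c_-}\,h(k-s)+\frac{hs}{2}\ge0 .
\]
By \eqref{Sdata}, Assumption \ref{A3} says that $\kappa\ge0$, and then $E_\pm\ge0$.
\end{proof}

\begin{lem}[Comparison principle]\label{lem:comp}
Let $X_\pm$, $\cL_\pm X_\pm$, $P_\pm$ and $Q_\pm$ be continuous on $\Omega_\tau$, with
\[
\cL_\pm X_\pm\ge P_\pm X_\pm+Q_\pm X_\mp,\qquad Q_\pm\ge0 .
\]
If $X_+$ and $X_-$ are nonnegative at $t=0$, they are nonnegative on $\Omega_\tau$.
\end{lem}

\begin{proof}
Take a constant $\Lambda>|P_\pm|+|(c_\pm)_r|+Q_\pm$ and any $\varepsilon>0$. Suppose
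that $\min(X_+,X_-)+\varepsilon e^{\Lambda t}$ vanishes somewhere, and choose such a
point with $t$ minimal. There, say, $X_+=-\eta$ and $X_-\ge-\eta$, where
$\eta=\varepsilon e^{\Lambda t}$. Minimality gives $\pa_+X_+\le-\Lambda\eta$, whereas
Lemma \ref{lem:char} gives
$\pa_+X_+\ge(P_+-(c_+)_r)X_++Q_+X_->-\Lambda\eta$. So
$X_\pm>-\varepsilon e^{\Lambda t}$ everywhere, and we let $\varepsilon\to0$.
\end{proof}

From now on let $\mu=(1+\theta)/2=(\gamma+1)/4$, so that $1/2<\mu\le1$.

\begin{lem}\label{lem:up}
There is a number $L>0$, depending only on the structural constants, such that
\[
\alpha_\pm\le Me^{Lt}\rho\le\mathcal C_2:=Me^{LT_0}\rho_d,\qquad
\rho\ge e^{-(\mathcal C_2+C)T_0}\min\rho_0\qquad\text{on }\Omega_\tau .
\]
\end{lem}

\begin{proof}
By conservation of mass, \eqref{dh} and \eqref{inv},
\[
\cL_\pm\rho=\rho\Big(-\frac{mu}{r}\pm(h_r+h\ell_r)\Big)
=\rho\big(\mu(\alpha_\pm-\alpha_\mp)+O(1)\big).
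\]
Put $\phi=Me^{Lt}\rho\ge\rho$ and $X_\pm=\phi-\alpha_\pm$. Then $X_\pm\ge0$ at $t=0$,
and $\alpha_\pm-\alpha_\mp=X_\mp-X_\pm$. Lemmas \ref{lem:law} and \ref{lem:sign} give
\[
\cL_\pm X_\pm=(A_\pm-\mu\phi)X_\pm+(B_\pm+\mu\phi)X_\mp+\big(L+O(1)\big)\phi .
\]
For large $L$ the last term is nonnegative, and Lemma \ref{lem:comp} yields
$X_\pm\ge0$. The lower bound for $\rho$ follows by integrating
$\ell_t+u\ell_r=-u_r-mu/r\ge-\mathcal C_2-C$ along particle paths.
\end{proof}

\section{Proofs of the main theorems}\label{S5}

System \eqref{sys} is strictly hyperbolic, with smooth coefficients, for all values
of $U=(\ell,u,S)\in\mathbb R^3$. We use the classical local existence theorem
\cite[Chapter 1]{LY} in the following form.
\begin{quote}
For every $R$ there are $\delta>0$ and $R'$ such that data with $\|U\|_{C^1}\le R$
on a compact interval in $[b_1,\infty)$ generate a unique $C^1$ solution on the part
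$0\le t\le\delta$ of their domain of determinacy, and its $C^1$ norm is at most
$R'$.
\end{quote}
The numbers $\delta$ and $R'$ do not depend on the interval. Indeed, one can extend
the data to the line with comparable norm, cut off $m/r$ for $r<b_1/2$, and restrict
the resulting solution.

\begin{lem}\label{lem:cont}
Let Assumptions \ref{A1} and \ref{A2} hold, and let $0<\tau\le T_0$. Either the smooth
solution exists on $\Omega_\tau$, or a singularity forms at some time $T^*\le\tau$.
\end{lem}

\begin{proof}
Let $T^*>0$ be the supremum of the times $t\le\tau$ for which the solution exists on
$\Omega_t$. Suppose that $\alpha$ and $\beta$ are bounded below for $t<T^*$. By Lemmas
\ref{lem:C0} and \ref{lem:up}, the functions $U$, $s$, $\alpha$, $\beta$ and $1/h$ are
then bounded. So \eqref{inv} gives $\|U(\cdot,t)\|_{C^1}\le R$ for some $R$ and all
$t<T^*$. Restarting at a time in $(T^*-\delta,T^*)$ extends the solution beyond $T^*$,
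or to the vertex of the triangle. Hence $T^*=\tau$ and the solution exists on
$\Omega_\tau$.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}

By Lemma \ref{lem:sign}, $B_\pm\ge0$ and $E_\pm\ge0$. So Lemma \ref{lem:comp} applies
to \eqref{law}, and $\alpha,\beta\ge0$ as long as the solution exists. No singularity
can form, and Lemma \ref{lem:cont} gives a solution on $\Omega_d$. The stated bounds
follow from Lemmas \ref{lem:C0} and \ref{lem:up}, with
$\widetilde{\mathcal C}_1=1+\max\{\mathcal C_1,\mathcal C_2\}$. \qed

\subsection{Proof of Theorem \ref{thm2}}

Suppose that no singularity forms by time $2/N$. By Lemma \ref{lem:cont}, the solution
exists on $\Omega_{2/N}$. Let $r=\Gamma(t)$ be the $\pm$ characteristic from $(r^*,0)$,
and let $y(t)=-\alpha_\pm(\Gamma(t),t)$. By \eqref{dh} and \eqref{inv},
\[
(c_\pm)_r=\mu\alpha_\pm+(1-\mu)\alpha_\mp+O(1).
\]
While $y>0$, Lemmas \ref{lem:law} and \ref{lem:char} therefore give
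\[
y'=\mu y^2-\big((1-\mu)y+B_\pm\big)\alpha_\mp+O(1)\,y-E_\pm
\ \ge\ \mu y^2-C(1+\mathcal C_2)(1+y).
\]
Here we used $1-\mu\ge0$, $B_\pm\ge0$ and $\alpha_\mp\le\mathcal C_2$. Since $\mu>1/2$,
we can choose $\mathcal N_0>0$ so that the right-hand side exceeds $y^2/2$ for
$y\ge\mathcal N_0$. As $y(0)=N\ge\mathcal N_0$, the function $y$ increases, and
\[
0<\frac1{y(t)}\le\frac1N-\frac t2
\]
for as long as $\Gamma$ stays in $\Omega_{2/N}$. So $\Gamma$ leaves the domain before
time $2/N$.

Finally, $0<c_\pm\le\tilde w$. If $\min\{r^*-b_1,b_2-r^*\}\ge2\tilde w/N$, then for
$0<t\le2/N$ we have
\[
r_+(t)\le b_1+\tilde wt\le r^*<\Gamma(t)\le r^*+\tilde wt\le b_2<r_-(t),
\]
so $\Gamma$ cannot leave. \qed

\subsection{Two examples}\label{S53}

These examples justify Remarks \ref{r1} and \ref{r2}. They are not used in the proofs.

\medskip\noindent\textbf{The power $r^m$ in Assumption \ref{A2}.}
Let $m\ge2$. Fix a state with $z>0$ and $S=0$, and prescribe it at $r=b_1$ together
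with $s=2m/b_1$. By \eqref{Sdata} and \eqref{inv}, the conditions
$\alpha_0=\beta_0=\kappa=0$ are ordinary differential equations for the data. Solve
them on $[b_1,b_2]$, take $\mathcal S_0=1$, and let $b_2-b_1$ and $T_0$ be small.
Assumptions \ref{A1}, \ref{A3} and \ref{A4} hold. The quantity $S_0'/(r\rho_0)$ is of
order $b_1^{-2}$, while the permitted bound is of order $b_1^{-m-1}$. So the version of
Assumption \ref{A2} with $r$ in place of $r^m$ holds for small $b_1$. But $k<0<s$, so
$E_\pm<0$ at $t=0$. By Lemmas \ref{lem:law} and \ref{lem:char}, $\alpha$ and $\beta$
become negative at once, and the conclusion of Theorem \ref{thm1} fails.

\medskip\noindent\textbf{The proviso in Theorem \ref{thm2}.}
Take $S_0=0$, $\rho_0$ constant and $u_0=\lambda r$, with $\lambda$ so large that $z_0$,
$\alpha_0$ and $\beta_0$ are positive. Given $N$, keep $z_0$ and add to $w_0$ a $C^1$
function that vanishes for $r\le b_2-\varepsilon$ and whose derivative has range
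$[-N,0]$. When $N\varepsilon$ is small, $M$ and the structural constants are bounded
independently of $N$, the function $\beta_0$ stays uniformly positive, and
$\min\alpha_0\le-N+O(1)$.

Now fix $N$ and let $\varepsilon\to0$. By local existence, the solution is bounded in
$C^1$ on a time interval independent of $\varepsilon$. Since $c_+-c_-=2h$ is bounded
below, the $+$ characteristics from $[b_2-\varepsilon,b_2]$ have all left the domain at
a time $t_\varepsilon=O(\varepsilon)$. Until then, $\alpha$ and $\beta$ change by
$O(\varepsilon)$ along their characteristics. So both are positive at
$t=t_\varepsilon$. Theorem \ref{thm1}, applied from that time on, gives a smooth
solution on all of $\Omega_d$, however large $N$ is.

\end{document}
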